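\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[The bilinear Hilbert transform along polynomials and primes]
{The bilinear Hilbert transform along polynomials\\ and the prime numbers}
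\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the discrete bilinear Hilbert transform remains bounded from
$\ell^2(\ZZ)\times\ell^2(\ZZ)$ to $\ell^1(\ZZ)$ when its translations are restricted to the values of an arbitrary integer polynomial, taken at the integers or at the primes. Along the primes themselves we obtain all H\"older exponents in $(1,\infty)$. We deduce norm-variational estimates for the corresponding bilinear ergodic averages and truncated singular integrals.
\end{abstract}
\maketitle

\section{Introduction}
Fix distinct non-zero integers $a,b$ and a polynomial $P\in\ZZ[n]$ of degree $d\ge1$. Let $\Theta$ be either the constant $1$ or the weight $\Theta(n)=\ind{\PP}(|n|)\log|n|$, where $\PP$ is the set of primes. For an invertible measure preserving transformation $T$ of a $\sigma$-finite measure space $X$, consider the bilinear averages
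\[
\calA_N(f,g)(x)=\frac1N\sum_{n=1}^N f\big(T^{aP(n)}x\big)\,g\big(T^{bP(n)}x\big)\,\Theta(n)
\]
and the truncated bilinear Hilbert transforms
\[
\calH_N(f,g)(x)=\sum_{0<|n|\le N} f\big(T^{aP(n)}x\big)\,g\big(T^{bP(n)}x\big)\,\frac{\Theta(n)}{n}.
\]

The linear case $g\equiv1$ is well understood. Ionescu and Wainger \cite{iw} proved that singular integrals along polynomials are bounded on $\ell^s$ for all $s\in(1,\infty)$. Mirek and Trojan \cite{mt} treated the Hilbert transform along the primes, and Mirek, Trojan and Zorin-Kranich \cite{mtz} established variational estimates for it and for the prime averages. The bilinear case without arithmetic, $P(n)=n$ and $\Theta\equiv1$, is also classical. There the uniform boundedness of $\calH_N$ is equivalent to the theorem of Lacey and Thiele \cite{lt1,lt2}. Pointwise convergence is due to Bourgain \cite{bou} for $\calA_N$ and to Demeter \cite{dem} for $\calH_N$, and sharp norm-variational estimates for $\calA_N$ are in \cite{dkst}.

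Less is known when both features are present. The multilinear circle method of \cite{kmt,kmpww}, extended to the primes in \cite{kmtt,mww}, handles averages along polynomials of distinct degrees. It reduces matters to functions whose spectra lie near rationals. No such reduction is possible here, because our operators are invariant under a one-parameter group of modulations. For $P(n)=n$, Fornal and Krause \cite{fk} proved pointwise convergence of $\calA_N$ along the primes, and the Carleson operator along the primes was bounded in \cite{fkms}. For bilinear singular sums along non-linear polynomials, the estimates known to us are of the type $\ell^2\times\ell^2\to\ell^{1+\epsilon}$, see \cite{dm} and the references there. Such estimates are not scale invariant and do not transfer to dynamical systems.

In this paper we prove the Lacey--Thiele theorem along every polynomial, at the integers and at the primes. Let $K$ be a smooth function on $\RR\setminus\{0\}$ with
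\begin{equation}\label{eq:cz}
|K^{(j)}(t)|\le C_j|t|^{-1-j}\quad(j\ge0),\qquad
\sup_{R\ge1}\Big|\int_{1\le|t|\le R}K(t)\,{\rm d}t\Big|\le C_0.
\end{equation}
For finitely supported functions on $\ZZ$ put
\[
H(f,g)(x)=\sum_{n\neq0}f\big(x+aP(n)\big)\,g\big(x+bP(n)\big)\,\Theta(n)K(n).
\]

\begin{maintheorem}\label{thm:A}
Let $s_1,s_2\in[2,\infty]$ and $s\in[1,2]$ satisfy $1/s=1/s_1+1/s_2$. Then
\begin{equation}\label{eq:main}
\|H(f,g)\|_{\ell^s}\le C\|f\|_{\ell^{s_1}}\|g\|_{\ell^{s_2}}.
\end{equation}
The constant is at most $C_{a,b,P}$ times the sum of finitely many of the $C_j$.
\end{maintheorem}

For example, the operators
\[
\sum_{n\ne0}\frac{f(x+n^3)g(x-n^3)}{n}
\qquad\text{and}\qquad
\sum_{p\in\pm\PP}f(x+p^3)g(x-p^3)\frac{\log|p|}{p}
\]
map $\ell^2\times\ell^2$ to $\ell^1$. Along the primes themselves there are more exponents.

\begin{maintheorem}\label{thm:B}
If $P(n)=n$ and $\Theta$ is the prime weight, then \eqref{eq:main} also holds for all $s_1,s_2,s\in(1,\infty)$ with $1/s=1/s_1+1/s_2$, with a constant depending on the exponents.
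\end{maintheorem}

Theorem \ref{thm:A} gives a bilinear counterpart, in norm, of the main result of \cite{mtz}.

\begin{maintheorem}\label{thm:C}
Let $\calT_N$ be $\calA_N$ or $\calH_N$, and let $s_1,s_2,s$ be as in Theorem \ref{thm:A}. There are $r,C<\infty$, depending only on $a,b,P$, such that for all $N_0<N_1<\cdots$
\[
\Big(\sum_{j}\big\|\calT_{N_{j+1}}(f,g)-\calT_{N_j}(f,g)\big\|_{L^s}^r\Big)^{1/r}
\le C\|f\|_{L^{s_1}}\|g\|_{L^{s_2}}.
\]
In particular, $\calH_N(f,g)$ converges in $L^s(X)$.
\end{maintheorem}

We do not prove maximal or pointwise variational estimates for $\calH_N$, and for $d\ge2$ we do not go beyond the exponents of Theorem \ref{thm:A}.

The circle method suggests replacing the kernel of $H$ by a sum, over dyadic $Q$, of Calder\'on--Zygmund kernels multiplied by a periodic weight $w^Q$. The frequencies of $w^Q$ are the fractions with denominators of size $Q$. Section \ref{sec:2} bounds these models with a gain of $Q^{-c}$. The scales above the period of $w^Q$ are covered by the Banach-valued Lacey--Thiele theorem of \cite{au,dlmv}. About $Q$ dyadic scales lie below the period, and they are the first main difficulty. There we freeze one function and view the sum over scales as a Schur multiplier acting on a single-scale operator. An even Schatten norm involves only short cycles of frequencies, and along such cycles the rational parts cancel exactly, so the Mikhlin theorem applies. The passage from Fourier to Schur multipliers is well known, see for instance \cite{ps}. The separation of short sums of fractions also underlies \cite{iw,tao}.

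Section \ref{sec:3} justifies the approximation. For bounded functions, the pattern $x,x+aP(n),x+bP(n)$ was compared with simpler patterns in \cite{pss,kkl,as}, after a $W$-trick. The resulting errors are not summable over scales. Without the $W$-trick the model is not a measure of bounded mass, and this is the second main difficulty. We overcome it with an inverse theorem in which one function is only square integrable. It combines stashing, due to Manners \cite{man} and used as in \cite{as}, with $\ell^p$-improving estimates and the quasipolynomial theory of \cite{leng,lss}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:4}, and Theorem \ref{thm:C} in Section \ref{sec:5}.

\subsection{Notation}
The letters $c,C>0$ denote constants that may change from line to line. They and the constants in $\lesssim$ may depend on $a,b,P$, and on $\epsilon>0$ when it appears. We write $e(t)=e^{2\pi it}$, $[N]=\{1,\dots,N\}$, $\EE$ for an average, and $\phi_M(t)=M^{-1}\phi(t/M)$. The Fourier transforms are $\hat f(\xi)=\sum_nf(n)e(\xi n)$ on $\ZZ$ and $\calF\phi(\xi)=\int\phi(t)e(\xi t)\,{\rm d}t$ on $\RR$. Splitting $x$ into residue classes modulo $(a,b)$, we assume that $(a,b)=1$.

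For $\kappa\in\ell^1(\ZZ)$ put
\[
\calL[\kappa](f_0,f_1,f_2)=\sum_{x,m\in\ZZ}\kappa(m)f_0(x)f_1(x+am)f_2(x+bm).
\]
Let $\|\kappa\|_*$ be the largest of the three norms of this form with one function in $\ell^\infty$ and two in $\ell^2$. Permuting the functions only replaces $a,b$ by another admissible pair. Since $a,b$ are arbitrary, it always suffices to estimate one of the three norms. We have $\|\kappa\|_*\le\|\kappa\|_{\ell^1}$, and $\|\kappa\|_*$ is unchanged by translations and modulations of $\kappa$.

\section{Bounds for the model kernels}\label{sec:2}
We begin with two elementary inequalities:
\begin{align}
|\calL[\kappa](e(\xi\cdot),f_1,f_2)|&\le\|\hat\kappa\|_{L^\infty}\|f_1\|_{\ell^2}\|f_2\|_{\ell^2},\label{eq:lin}\\
|\calL[\kappa](f_0,f_1,f_2)|&\le\|\hat\kappa\|_{L^1}\|\hat f_0\|_{L^\infty}\|f_1\|_{\ell^2}\|f_2\|_{\ell^2}.\label{eq:u2}
\end{align}
The first is Plancherel's theorem. For the second, expand $\kappa$ into characters and absorb them into the functions. The sum with $\kappa\equiv1$ is the Haar integral of $\prod\hat f_i(\xi_i)$ over the group $\{\xi_0+\xi_1+\xi_2=0=a\xi_1+b\xi_2\}\subset\TT^3$. This group projects onto each coordinate, so Cauchy--Schwarz gives \eqref{eq:u2} and its permutations.

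For a finite interval $I\subset\ZZ$ let $\|f\|_{L^2(I)}^2=\EE_{x\in I}|f(x)|^2$. Let $\calW(A)$ be the closed convex hull of the functions $ze(\xi\cdot)$ on $I$ with $|z|\le A$ and $\xi\in\TT$.

\begin{lemma}\label{lem:proj}
Let $h$ be the point of $\calW(A)$ nearest to $f$ in $L^2(I)$. Then for $h'\in\calW(A)$ and $\xi\in\TT$, with norms in $L^2(I)$,
\[
\|h-h'\|^2\le\|f-h'\|^2-\|f-h\|^2,\qquad
|\EE_{x\in I}(f-h)(x)e(\xi x)|\le A^{-1}\|f\|^2.
\]
\end{lemma}
\begin{proof}
We have $\operatorname{Re}\langle f-h,h'-h\rangle\le0$, which is the first claim. It also gives $\operatorname{Re}\langle f-h,h'\rangle\le\|f\|\|h\|-\|h\|^2\le\|f\|^2$. Now take $h'=ze(-\xi\cdot)$.
\end{proof}

Let $U_q$ be $\ZZ/q\ZZ$ if $\Theta\equiv1$, and its group of units otherwise. For $\alpha\in\QQ/\ZZ$ with denominator $q$ we set $G(\alpha)=\EE_{n\in U_q}e(\alpha P(n))$. Define
\[
w_q(m)=\sum_{\alpha\text{ of denominator }q}G(\alpha)e(-\alpha m),\qquad
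w^Q=\sum_{Q\le q<2Q}w_q\quad(Q=1,2,4,\dots).
\]
Thus $w^Q$ is a sum of at most $4Q^2$ characters with coefficients bounded by $1$. The functions $w_q$ are real and multiplicative in $q$. The sum $\sum_{q'\mid q}w_{q'}$ is the density of the distribution of $P(n)$ modulo $q$, for $n$ uniform in $U_q$.

\begin{lemma}\label{lem:local}
Uniformly in the prime $p$ the following hold.
\begin{enumerate}
\item If $\alpha$ has denominator $p^j$, then $|G(\alpha)|\lesssim p^{-j/d}$. Hence $|G(\alpha)|\lesssim q^{-1/(2d)}$ if $\alpha$ has denominator $q$.
\item We have $|w_p|\lesssim1$. The Fourier coefficients of $w_p$ are $O(p^{-1/2})$. So are the coefficients of $m\mapsto w_p(m+h)w_p(m)$ at non-zero frequencies, for every $h$.
\item For $j\ge2$ we have $\EE|w_{p^j}|\lesssim\min\{p^{-1},p^{-j/(3d)}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Hua's estimate \cite{hua}. For units, apply it also to $P(pn)$ and subtract.

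In (2) we may take $p$ large. The first claim holds because $P$ is at most $d$-to-one modulo $p$, and the second is Weil's bound. For the third it then suffices to show that the sum of $e(rP(n')/p)$ over the curve $P(n)-P(n')=h$ in $\mathbb F_p^2$ is $O(p^{1/2})$ when $p\nmid r$. On each component of the curve $P(n')$ is non-constant and has poles of order less than $p$. So the claim follows from Bombieri's bound \cite[Theorem 6]{bom}.

For (3), suppose that $p^i$ exactly divides $P'(n)$. By Hensel's lemma $P$ maps $n+p^{i+1}\ZZ_p$ uniformly onto $P(n)+p^{2i+1}\ZZ_p$. If $i<\lfloor j/2\rfloor$, this ball contributes equally to the densities modulo $p^j$ and $p^{j-1}$. The remaining $n$ satisfy $p^{\lfloor j/2\rfloor}\mid P'(n)$ and have measure $\lesssim\min\{p^{-1},p^{-\lfloor j/2\rfloor/d}\}$.
\end{proof}

\subsection{A single scale}
Recall that $q$ is powerful if $p\mid q$ implies $p^2\mid q$.

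\begin{lemma}\label{lem:two}
Let $Q\ge1$ be real, $\calQ\subset[Q,2Q)\cap\NN$, and let $I$ be an interval of length $M\ge Q^9$. Suppose that either
\begin{enumerate}
\item all $q\in\calQ$ are squarefree and coprime to $l$, and $v(m)=\sum_{q\in\calQ}w_q(lm+l')$; or
\item all $q\in\calQ$ are powerful, and $v=\sum_{q\in\calQ}w_q$.
\end{enumerate}
Then $\|M^{-1}\ind Iv\|_*\lesssim Q^{-c}$, uniformly in the integers $l,l'$.
\end{lemma}
\begin{proof}
We estimate $B(x)=\EE_{m\in I}v(m)f(x+am)g(x+bm)$ in $\ell^2$, where $\|f\|_{\ell^2}=1$ and $|g|\le1$. If $f$ is cut into pieces of length $M$, the outputs have bounded overlap. So we may assume that $f$ and $g$ are supported in intervals of length $O(M)$.

Write $v=\sum_\alpha v_\alpha e(\alpha\cdot)$ and accordingly $B=\sum_\alpha v_\alpha B_\alpha$. Note that $|v_\alpha|\lesssim Q^{-1/(2d)}$. For a set $E$ of pairs $(\alpha,\alpha')$ put
\[
S(E)=\sum_{(\alpha,\alpha')\in E}v_\alpha\overline{v_{\alpha'}}\langle B_\alpha,B_{\alpha'}\rangle,\qquad
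c_\sigma(h)=\sum_{\substack{(\alpha,\alpha')\in E\\ \alpha-\alpha'=\sigma}}v_\alpha\overline{v_{\alpha'}}e(\alpha h).
\]
With $f_h=f(\cdot+ah)\bar f$ and $g_h=g(\cdot+bh)\bar g$ we have
\[
S(E)=M^{-2}\sum_{|h|<M}\calL\Big[\ind{I\cap(I-h)}\sum_\sigma c_\sigma(h)e(\sigma\cdot)\Big](1,f_h,g_h).
\]
The points $\sigma$ are $(2Q)^{-4}$-separated, so the kernel in brackets has Fourier transform $O(M\max_\sigma|c_\sigma(h)|)$. Also $\|g_h\|_{\ell^2}\lesssim M^{1/2}$ and $\sum_h\|f_h\|_{\ell^2}^2\le1$. By \eqref{eq:lin},
\begin{equation}\label{eq:SE}
|S(E)|\lesssim\big(\EE_{|h|<M}\max_\sigma|c_\sigma(h)|^2\big)^{1/2}.
\end{equation}
Let $R=Q^{1/(4d)}$.

\emph{Case} (1). The large sieve gives $\sum_\alpha\|B_\alpha\|_{\ell^2}^2\lesssim1$. Hence the pairs for which $\alpha-\alpha'$ has denominator at most $R$ contribute $O(R^2Q^{-1/d})$. Let $E$ be the set of the other pairs. Put $u_p(m)=w_p(lm+l')$ and
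\[
\rho_p(h)=\EE_mu_p(m+h)u_p(m),\qquad \rho_r=\prod_{p\mid r}\rho_p.
\]
Let $\sigma$ have denominator $n>R$. Then $c_\sigma(h)$ is the coefficient of $e(\sigma m)$ in $v(m+h)v(m)$. Since $u_p$ has mean zero, a pair $q,q'$ contributes only if $q=q_1r$ and $q'=q_2r$, with $\operatorname{lcm}(q_1,q_2)=n$ and $(r,n)=1$. By Lemma \ref{lem:local}(2),
\[
|c_\sigma(h)|\lesssim Q^\epsilon n^{-1/2}\sum_{\operatorname{lcm}(q_1,q_2)=n}\Big|\sum_{r\in\mathcal R(q_1,q_2)}\rho_r(h)\Big|,
\]
where $\mathcal R(q_1,q_2)$ is a set of squarefree numbers below $2Q$. The right side depends on $\sigma$ only through $n$.

We have $\EE\rho_p=0$, $|\rho_p|\lesssim1$ and, by Parseval, $\EE|\rho_p|^2\lesssim1/p$. So the mean of $\rho_{r_1}\rho_{r_2}\rho_{r_3}\rho_{r_4}$ over a period is at most $\prod_{p\mid r_1r_2r_3r_4}C/p$ in modulus. Its mean over $|h|<M$ differs from this by $O(Q^{4+\epsilon}/M)$. Therefore
\[
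\EE_{|h|<M}\Big|\sum_{r\in\mathcal R(q_1,q_2)}\rho_r(h)\Big|^4\lesssim\prod_{p<2Q}(1+C/p)\lesssim Q^\epsilon.
\]
It follows that $\EE_h\max_\sigma|c_\sigma(h)|^4\lesssim Q^\epsilon\sum_{n>R}n^{-2}\lesssim Q^\epsilon/R$, and \eqref{eq:SE} finishes this case.

\emph{Case} (2). Let $E$ be the set of pairs whose denominators $q,q'$ satisfy $(q,q')\le R$. If $\alpha-\alpha'=\sigma$ has denominator $n$ and $(q,q')=r$, then $q$ and $q'$ divide $nr$. Given $q,q'$ and $\sigma$, there are at most $r$ such pairs. Hence $|c_\sigma(h)|\lesssim R^2Q^{\epsilon-1/d}$, which is acceptable in \eqref{eq:SE}.

Put $\omega_q=\EE|w_q|$. The part of $B$ coming from $w_q$ has norm $O(\omega_q)$. So the remaining pairs contribute at most a constant times
\[
R^{-1/(6d)}\sum_{\substack{q,q'<2Q\\ \text{powerful}}}\omega_q\omega_{q'}(q,q')^{1/(6d)}
\le R^{-1/(6d)}\prod_{p<2Q}(1+C/p),
\]
by Lemma \ref{lem:local}(3). This is again $O(Q^{-c})$.
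\end{proof}

\begin{proposition}\label{prop:single}
There is $c_0\in(0,1)$ such that, for $M\ge(2Q)^{10}$,
\[
\|M^{-1}\ind Iw^Q\|_*\lesssim Q^{-c_0},\qquad \|\phi_Mw^Q\|_*\lesssim_\phi Q^{-c_0}.
\]
Here $I$ is any interval of length at most $M$ and $\phi$ is any Schwartz function.
\end{proposition}
\begin{proof}
The second bound follows from the first by partial summation. In the first we may assume that $M\le|I|\le3M$, since a shorter interval is a difference of two such intervals. Factor $q=q_1q_2$ with $q_1$ squarefree, $q_2$ powerful and $(q_1,q_2)=1$. Let $\eta>0$ be small.

For each $q_1<Q^\eta$, expand $w_{q_1}$ into characters and apply Lemma \ref{lem:two}(2) to the sum over $q_2$. The total is $O(Q^{2\eta-c(1-\eta)})$.

For the terms with $q_1\ge Q^\eta$, fix $q_2$ and write $m=q_2m'+l'$. For each $l'$, splitting $x$ modulo $q_2$ turns the form into a direct sum of forms covered by Lemma \ref{lem:two}(1). Summing over $l'$ and $q_2$ gives $\lesssim Q^{-c\eta}\sum_{q_2}\omega_{q_2}\lesssim Q^{\epsilon-c\eta}$.
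\end{proof}

In the rest of this section $\psi_k=(\phi^{(k)})_{2^k}$, where the $\phi^{(k)}$ have integral zero and lie in a fixed bounded set of smooth functions supported in $[-2,2]$. Some of them may vanish. All sums over $k$ are finite.

\subsection{Small scales}
For a function $u$ with $|u|\le1$, on $\ZZ$ or on a cyclic group, put
\[
T[\kappa]v(x)=\sum_{m\in\ZZ}\kappa(m)u(x+am)v(x+bm).
\]
Its norm on $\ell^2$ is at most $\|\kappa\|_*$. On a cyclic group this is seen by testing on long stretches of periodic functions.

\begin{lemma}\label{lem:schatten}
Let $p\ge6$ be an even integer, and let $\Psi=\sum_k\pm\psi_k$, where all $k$ satisfy $2^k\ge(2Q)^{2p+3}$. If $v$ is a combination of at most $D$ characters of a finite cyclic group, then
\[
\|T[w^Q\Psi]v\|_{\ell^2}\lesssim_pD^{1/p}Q^{-c_0}\|v\|_{\ell^2}.
\]
\end{lemma}
\begin{proof}
Let $\tilde u$ denote the coefficients of $u$ in the basis of characters. In that basis $T[\kappa]$ has the matrix
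\[
\tilde u(\zeta-\xi)\,\hat\kappa\big(a\zeta+(b-a)\xi\big).
\]
Put $r=(2Q)^{-2p}$. Let $\calF\rho=\chi(\cdot/r)$, where $\chi$ is smooth, supported in $[-1,1]$, and $\chi(0)=1$. Let $X$ consist of the columns of $T[w^Q\rho]$ indexed by the frequencies of $v$. By Proposition \ref{prop:single} its Schatten norm satisfies $\|X\|_{S^p}\lesssim D^{1/p}Q^{-c_0}$.

If $X_{\zeta\xi}\ne0$, there is a unique representation
\[
a\zeta+(b-a)\xi=\alpha_{\zeta\xi}+\beta_{\zeta\xi}\pmod 1
\]
with $\alpha_{\zeta\xi}$ of denominator less than $2Q$ and $\beta_{\zeta\xi}\in[-r,r]$. For a matrix $Z$ supported on these entries and $t\in\RR$, let $Z(t)$ have the entries $Z_{\zeta\xi}e(t\beta_{\zeta\xi})$. We claim that
\begin{equation}\label{eq:iso}
\|Z(t)\|_{S^p}=\|Z\|_{S^p}.
\end{equation}
Indeed, $\operatorname{tr}(Z(t)^*Z(t))^{p/2}$ is a sum over cycles of $p$ entries, which are conjugated alternately. Along a cycle the alternating sum of $a\zeta+(b-a)\xi$ vanishes. Thus the alternating sum of the $\beta$'s is a rational number with denominator at most $(2Q)^p$. Its modulus is at most $pr<(2Q)^{-p}$, so it is zero. This proves \eqref{eq:iso}.

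Let $Y$ have the entries $X_{\zeta\xi}\calF\Psi(\beta_{\zeta\xi})$. Then $Y(t)=\int X(t+y)\Psi(y)\,{\rm d}y$. The function $\calF\Psi$ is a Mikhlin multiplier with uniform bounds, and $S^p$ is a UMD space. So this convolution is bounded on $L^p(\RR;S^p)$ with norm $O_p(1)$, see \cite[Chapter 5]{hnvw}. Apply it to $\ind{[-R,R]}(t)X(t)$ and let $R\to\infty$. By \eqref{eq:iso} we obtain $\|Y\|\le\|Y\|_{S^p}\lesssim_p\|X\|_{S^p}$.

Finally, $Yv=T[w^Q(\Psi*\rho)]v$, with the convolution taken on $\RR$, and
\[
\|w^Q(\Psi*\rho-\Psi)\|_{\ell^1}\lesssim Q^2\sum_k(r2^k)^{-1}\lesssim Q^{-1}.\qedhere
\]
\end{proof}

Fix an even $p\ge120/c_0$ and put $C_*=2p+3$. We pass to general functions by a Rademacher--Menshov decomposition of both arguments. As in \cite{bou}, each function is replaced at each scale by local trigonometric polynomials.

\begin{proposition}\label{prop:small}
If $2^{k_1}\ge(2Q)^{C_*}$ and $k_2<10Q$, then $\big\|w^Q\sum_{k=k_1}^{k_2}\psi_k\big\|_*\lesssim Q^{-c_0/3}$.
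\end{proposition}
\begin{proof}
Number the scales downwards by $j=k_2+1-k\in[L]$, where $L\le10Q$. Put $T_j=T[w^Q\psi_k]$, and let $\mathcal D_j$ be the set of dyadic intervals of length $2^k$. Let $f,g$ be finitely supported unit vectors in $\ell^2$. We must bound $\sum_j\langle T_jf,g\rangle$.

For $I\in\mathcal D_j$ let $\lambda_I^2$ be the sum of $\|f\|_{L^2(I')}^2$ over all $I'\supseteq I$ in $\mathcal D_1\cup\dots\cup\mathcal D_j$. Then $\lambda_I$ increases as $I$ shrinks, and
\begin{equation}\label{eq:lambda}
\sum_{I\in\mathcal D_j}|I|\lambda_I^2\le L.
\end{equation}
On each $I\in\mathcal D_j$ let $f_j$ be the point of $\calW(Q^{10}\lambda_I)$ nearest to $f$. Put $f_0=0$. For $i<j$ the restriction of $f_i$ to $I$ lies in the same convex set. So Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:orth}
\|f_j-f_i\|_{\ell^2}^2\le\|f-f_i\|_{\ell^2}^2-\|f-f_j\|_{\ell^2}^2.
\end{equation}
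By the same lemma, the Fourier transform of $(f-f_j)\ind I$ is bounded by $Q^{-10}|I|\lambda_I$. The Fourier transform of $w^Q\psi_k$ has $L^1$ norm $O(Q^2/|I|)$, and only $O(|I|)$ values of $u$ are involved. By \eqref{eq:u2},
\[
\|T_j((f-f_j)\ind I)\|_{\ell^2}\lesssim Q^{-8}|I|^{1/2}\lambda_I.
\]
These outputs have bounded overlap, so \eqref{eq:lambda} gives $\|T_j(f-f_j)\|_{\ell^2}\lesssim Q^{-7}$. Define $g_j$ in the same way. The adjoint of $T_j$ has the same form as $T_j$. Hence it remains to bound $\sum_j\langle T_jf_j,g_j\rangle$.

A \emph{block of level $l$} is a non-empty set $R=[i2^l,(i+1)2^l)\cap[L]$ with $i$ odd. Put $\Delta_Rf=f_{i2^l}-f_{(i-1)2^l}$ and $T_R=\sum_{j\in R}T_j$. The binary expansion of $j$ and \eqref{eq:orth} give
\[
f_j=\sum_{R\ni j}\Delta_Rf,\qquad\sum_{R\text{ of level }l}\|\Delta_Rf\|_{\ell^2}^2\le1.
\]
We claim that every $S=\sum_{j\in R}\varepsilon_jT_j$ with $\varepsilon_j\in\{0,\pm1\}$ satisfies
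\begin{equation}\label{eq:block}
\|S\Delta_Rf\|_{\ell^2}\lesssim Q^{-c_0/2}\|\Delta_Rf\|_{\ell^2}+Q^{-3/2}.
\end{equation}
Let $I\in\mathcal D_{\min R}$ and $h=\ind I\Delta_Rf$. The kernel of $S$ is supported in $|m|\le2|I|$. So $Sh$ can be computed on a cyclic group of order $C|I|$, after periodizing $u$. On that group the normalized Fourier coefficients of $\ind Ie(\xi\cdot)$ are bounded in $\ell^{4/3}$, uniformly in $\xi$. Hence those of $h$ have $\ell^{4/3}$ norm $O(Q^{10}\lambda_I)$. Keep the $D=Q^{60}$ largest and apply Lemma \ref{lem:schatten} to them. The rest of $h$ has $\ell^2$ norm $\lesssim D^{-1/4}Q^{10}|I|^{1/2}\lambda_I$, and trivially $\|S\|\lesssim Q^3$. Thus
\[
\|Sh\|_{\ell^2}\lesssim Q^{-c_0/2}\|h\|_{\ell^2}+Q^{-2}|I|^{1/2}\lambda_I.
\]
Bounded overlap and \eqref{eq:lambda} now give \eqref{eq:block}.

We have
\[
\sum_j\langle T_jf_j,g_j\rangle=\sum_{R,R'}\langle T_{R\cap R'}\Delta_Rf,\Delta_{R'}g\rangle.
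\]
Fix the levels $l,l'$ of $R,R'$. Passing to adjoints if necessary, assume that $l'\le l$. Then only $R'\subseteq R$ contribute. By Cauchy--Schwarz these terms sum to at most
\[
\Big(\sum_R\sum_{R'\subseteq R}\|T_{R'}\Delta_Rf\|_{\ell^2}^2\Big)^{1/2}.
\]
The inner sum is the average of $\|\sum_{R'}\pm T_{R'}\Delta_Rf\|_{\ell^2}^2$ over all signs. By \eqref{eq:block} the whole expression is $O(Q^{-c_0/2})$. There are $O(\log^2(2Q))$ pairs of levels, and the proposition follows.
\end{proof}

\subsection{Large scales}
Write $B[\kappa](f,g)(x)=\sum_m\kappa(m)f(x+am)g(x+bm)$. The next lemma is our only input from time-frequency analysis.

\begin{lemma}\label{lem:bht}
Let $\Psi(t)=\lambda\sum_k\psi_k(\lambda t)$, where $\lambda>0$ and all $k$ satisfy $2^k\ge\lambda$. The following hold uniformly in $\Psi$.
\begin{enumerate}
\item The operator $B[\Psi]$ maps $\ell^{s_1}\times\ell^{s_2}$ to $\ell^s$ if $s_1,s_2\in(1,\infty)$ and $1/s=1/s_1+1/s_2<3/2$.
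\item Let $2<t<s_0<\infty$ and $1/s_0+2/s=1$. For every bounded trilinear form $\Pi$ on $\ell^t\times\ell^2\times\ell^2$,
\begin{multline*}
\Big|\sum_{x,m}\Psi(m)\Pi\big(F_0(x),F_1(x+am),F_2(x+bm)\big)\Big|\\
\lesssim_{s,t}\|\Pi\|\,\|F_0\|_{\ell^{s_0}(\ell^t)}\|F_1\|_{\ell^s(\ell^2)}\|F_2\|_{\ell^s(\ell^2)}.
\end{multline*}
\end{enumerate}
\end{lemma}
\begin{proof}
The corresponding operator on $\RR$ has the symbol $\calF\Psi(a\xi_1+b\xi_2)$. It satisfies the Mikhlin conditions with respect to a non-degenerate line. On $\RR$, part (1) is therefore the multiplier form of the Lacey--Thiele theorem \cite{gn,mtt}. Part (2) is a case of the main theorem of \cite{dlmv}. That theorem bounds such forms on $\prod L^{s_i}(\RR;X_i)$, for H\"older exponents $s_i>q_i$, when $X_i$ is a $q_i$-intermediate UMD space and $\sum1/q_i>1$. Here $q_1=q_2=2$ and $q_0$ is any number in $(t,s_0)$.

To pass to $\ZZ$, extend each input by its value at $n$ on $[n-\tau,n+\tau]$ and by zero elsewhere, with $\tau$ small in terms of $a,b$. Let $|x-n|\le\tau/2$. As $(a,b)=1$, the output at $x$ is the discrete operator at $n$ with the kernel $\int_{E}\Psi(m+y)\,{\rm d}y$. Here $E\subset[-1/2,1/2]$ is an interval of length $\gtrsim1$ that depends only on $x-n$. This kernel equals $|E|\Psi(m)+O((1+|m|)^{-2})$. The error is harmless for target exponents above $1/2$.
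\end{proof}

\begin{proposition}\label{prop:large}
We have $\big\|w^Q\sum_{k\ge10Q}\psi_k\big\|_*\lesssim Q^{-c}$.
\end{proposition}
\begin{proof}
Let $\Psi=\sum_{k\ge10Q}\psi_k$. Expanding $w^Q$ into characters and using Lemma \ref{lem:bht}(1) settles the case of bounded $Q$. It also gives
\begin{equation}\label{eq:crude}
\|B[w^Q\Psi]\|_{\ell^{3/2}\times\ell^{3/2}\to\ell^{3/4}}\lesssim Q^3.
\end{equation}
For large $Q$ the period $W=\operatorname{lcm}(1,\dots,2Q)$ of $w^Q$ satisfies $(2Q)^{10}\le W\le9^Q$. Let $\Pi=\calL[W^{-1}\ind{[0,W)}w^Q]$. Its norm on $\ell^\infty\times\ell^2\times\ell^2$ is $O(Q^{-c_0})$. By Cauchy--Schwarz its norm on $\ell^2\times\ell^2\times\ell^2$ is $O(Q^2W^{-1/2})$. So for a fixed large $t$ its norm on $\ell^t\times\ell^2\times\ell^2$ is $O(Q^{-c_0/2}W^{-1/t})$.

Replacing $\Psi(m)$ by $\Psi(W\lfloor m/W\rfloor)$ changes $w^Q\Psi$ by $O(Q^2W2^{-10Q})$ in $\ell^1$. After this change the form $\calL[w^Q\Psi](f_0,f_1,f_2)$ becomes
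\[
\sum_{x,m}W\Psi(Wm)\,\Pi\big(F_0(x),F_1(x+am),F_2(x+bm)\big).
\]
Here $F_i(x)$ is the function $f_i(Wx+\cdot)$, restricted to $[0,W)$ for $i=0$ and to $[-CW,CW]$ for $i=1,2$. By H\"older's inequality,
\[
\|F_0\|_{\ell^{s_0}(\ell^t)}\le W^{1/t-1/s_0}\|f_0\|_{\ell^{s_0}},\qquad
\|F_i\|_{\ell^s(\ell^2)}\lesssim W^{1/2-1/s}\|f_i\|_{\ell^s}.
\]
The powers of $W$ cancel in Lemma \ref{lem:bht}(2). Thus
\[
\|B[w^Q\Psi]\|_{\ell^s\times\ell^s\to\ell^{s/2}}\lesssim_sQ^{-c_0/2}
\]
for all $s>2$ close to $2$. The exponent of $Q$ does not depend on $s$. We take $s$ close enough to $2$ and interpolate with \eqref{eq:crude}.
\end{proof}

Propositions \ref{prop:small} and \ref{prop:large} combine to give the result of this section.

\begin{theorem}\label{thm:model}
If all $k$ in the sum satisfy $2^k\ge(2Q)^{C_*}$, then $\big\|w^Q\sum_k\psi_k\big\|_*\lesssim Q^{-c}$.
\end{theorem}

\section{Approximation of the arithmetic kernels}\label{sec:3}
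Let $M=2^k$ be large. Let $\phi$ range over a bounded set of smooth functions supported in $\{1/2\le|t|\le2\}$, on the side of the origin given by the leading coefficient of $P$. Put
\[
\nu(m)=\phi_M(m)\sum_{n\ge1:\,P(n)=m}\Theta(n)|P'(n)|,\qquad
Q_k=2^{\lfloor k^{1/25}\rfloor},\qquad w^{<Q}=\sum_{q<Q}w_q.
\]

\begin{theorem}\label{thm:minor}
For every $B>0$ we have $\|\nu-\phi_Mw^{<Q_k}\|_*\lesssim_Bk^{-B}$.
\end{theorem}

Choose an integer $N$ comparable to $M^{1/d}$ so that only $n\le N/2$ occur in $\nu$. In this section functions are supported in $J=[-CM,CM]$, where $C$ may be enlarged a bounded number of times. We put $\|f\|_s^s=M^{-1}\sum|f|^s$. For a weight $\vartheta$ on $[N]$ define
\[
\calP_\vartheta(f_0,f_1,f_2)=\frac1M\sum_x\EE_{n\in[N]}\vartheta(n)f_0(x)f_1(x+aP(n))f_2(x+bP(n)).
\]
We omit the cutoff to $J$ from an argument when the supports of the others make it redundant. We have $M^{-1}\calL[\nu]=\calP_{\Theta\Phi}$, where $\Phi(n)=N|P'(n)|\phi_M(P(n))$ is a uniformly smooth function of $n/N$.

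By the improving inequality of \cite{hklmy} there is $p_0<2$ such that, for each fixed integer $l\neq0$,
\begin{equation}\label{eq:improve}
\|\EE_{n\in[N]}f(\cdot+lP(n))\|_{p_0'}\lesssim\|f\|_{p_0}.
\end{equation}
Interpolating with $L^\infty$, these averages map $L^s$ to $L^{\lambda s}$ for all $s\ge2$, where $\lambda=p_0'/2>1$.

\subsection{An inverse theorem in $L^2$}
Given $\delta\in(0,1/2)$, call a quantity \emph{moderate} if it is at most $\exp(C\log^C(2/\delta))$. Call it \emph{large} if the reciprocal of its modulus is moderate. The constant $C$ may grow a bounded number of times. We assume that $M$ exceeds a suitable moderate quantity.

\begin{theorem}\label{thm:inverse}
Let $A\subseteq[N]$ be an arithmetic progression. If $\|f_0\|_2\le1$, $|f_1|,|f_2|\le1$ and $|\calP_{\ind A}(f_0,f_1,f_2)|\ge\delta$, then $M^{-1}\|\hat f_0\|_{L^\infty}$ is large.
\end{theorem}

We use the terminology of \cite{leng}. Here a \emph{nilsequence} is a $1$-bounded function $F(g(x)\Gamma)$ on a nilmanifold $G/\Gamma$ of degree $O(1)$ and dimension at most $C\log^C(2/\delta)$, with moderate complexity and Lipschitz norm. Translates and products of boundedly many nilsequences are nilsequences. We say that $f$ \emph{correlates} with $\chi$ if $M^{-1}\sum f\chi$ is large. We quote three results.
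\begin{enumerate}
\item[(I)] (\cite[Proposition 3.1]{mtw}, based on work of Peluse.) There is $t\ge2$ such that $|\calP_\vartheta(f_0,f_1,f_2)|\lesssim(N^{-1}+\|f_i\|_{U^t(J)})^c$ for each $i$, whenever $\vartheta,f_0,f_1,f_2$ are $1$-bounded.
\item[(II)] (\cite[Theorem 1.2]{lss}.) A $1$-bounded function with large $U^t(J)$ norm correlates with a nilsequence.
\item[(III)] (\cite[Theorem 4]{leng}.) Let $G$ have step $\tau$, and let $G_{(\tau)}$ be the last non-trivial term of its lower central series. Suppose that $F$ has a non-zero $G_{(\tau)}$-frequency $\xi$ of moderate size. Let $g$ be a polynomial sequence in $O(1)$ variables such that $F(g\Gamma)$ has large mean on a box whose sides exceed a suitable moderate quantity. Then there are at most $\dim G$ horizontal characters $\eta$ of moderate size, with $\eta\circ g$ of moderate smoothness norm on the box, such that $\xi([w_1,\dots,w_\tau])=0$ for all $w_i$ in their joint kernel.
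\end{enumerate}

\begin{lemma}\label{lem:stash}
Under the hypotheses of Theorem \ref{thm:inverse} there are nilsequences $\chi_1,\chi_2$ such that $\calP_{\ind A}(f_0,\chi_1,\chi_2)$ is large.
\end{lemma}
\begin{proof}
Let $\mathrm S(s)$ be the following statement, for all $a,b$ and $\delta$: under the same hypotheses, but with $\|f_0\|_s\le1$, the function $f_0$ correlates with a nilsequence.

We first prove $\mathrm S(s)$ for all sufficiently big $s$. Let $H=2/\delta$ and $f'=f_0\ind{|f_0|\le H}$, so that $\|f_0-f'\|_1\le H^{1-s}$. Applying (I) to $g=f'/H$ gives $\|g\|_{U^t}\ge H^{-C}$, with $C$ independent of $s$. Let $g_v$ be $g$ or $\bar g$ according to the parity of $v\in\{0,1\}^t$. Then
\begin{equation}\label{eq:cube}
M^{-t-1}\sum_{x\in\ZZ,\,h\in\ZZ^t}f_0(x)\prod_{v\ne0}g_v(x+v\cdot h)
\end{equation}
is large if $s$ is big, since $f_0-f'$ contributes only $O(H^{1-s})$. We also take $s\ge2^t$, so that $\|f_0\|_{U^t}\lesssim1$.

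Fix $v\ne0$ and write \eqref{eq:cube} as $M^{-1}\sum_Jg_v\mathcal D$. The dual function satisfies $|\mathcal D|\lesssim\|f_0\|_1\lesssim1$ on $J$. By Cauchy--Schwarz, \eqref{eq:cube} stays large when $g_v$ is replaced by $\ind J\bar{\mathcal D}$. By the Gowers--Cauchy--Schwarz inequality and (II), $\ind J\mathcal D$ correlates with a nilsequence. In other words, $g_v$ may be replaced by a nilsequence restricted to $J$. Do this for each $v\neq0$ in turn, and then fix a good $h$. We find that $f_0$ correlates with a nilsequence restricted to an interval. The indicator of the interval can be approximated in $L^2$ by a Lipschitz function of $x/(CM)$ modulo $1$. This proves $\mathrm S(s)$.

Now let $s\ge2$, assume $\mathrm S(\lambda s)$, and let $\|f_0\|_s\le1$. Put
\[
\mathcal D(y)=\EE_{n\in[N]}\ind A(n)f_0(y-aP(n))f_2(y+(b-a)P(n)).
\]
Then $\|\mathcal D\|_{\lambda s}\lesssim1$ and $\calP_{\ind A}(f_0,\bar{\mathcal D},f_2)=\|\mathcal D\|_2^2\gtrsim\delta^2$. In this form we truncate the first argument at height $H$ and leave $\mathcal D$ unchanged. By \eqref{eq:improve} the error is
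\[
\lesssim\|f_0\ind{|f_0|>H}\|_{p_0}\|\mathcal D\|_2\lesssim H^{1-2/p_0},
\]
which is negligible for a moderate $H$. So $\mathrm S(\lambda s)$ applies with the functions permuted, and $\mathcal D$ correlates with a nilsequence $\chi_1$. This says that $\calP_{\ind A}(f_0,\chi_1,f_2)$ is large. In the same way we replace $f_2$ by a nilsequence $\chi_2$. Fixing a good $n$ then gives $\mathrm S(s)$.

After boundedly many steps we reach $s=2$, and the last step is the lemma.
\end{proof}

Call a real polynomial in $x,n,n'$ of bounded degree \emph{major} if there is a moderate integer $q\ge1$ with the following property. For each non-constant monomial $x^in^jn'^{j'}$, with coefficient $z$, the number $M^iN^{j+j'}\operatorname{dist}(qz,\ZZ)$ is moderate. This notion is preserved by sums, and by multiplication or division by moderate integers. It is also preserved by integer translations of $x$ of size $O(M)$. Moderate smoothness norm on a box of the corresponding size implies that a polynomial is major. The converse holds after multiplication by a moderate integer.

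\begin{lemma}\label{lem:poly}
Let $\tilde P(n)=P(n_0+ln)$, with integers $n_0,l$ such that $l\geq1$ and $|n_0|/N$ are moderate. Let $p_1,\dots,p_4$ be real polynomials of bounded degree, and suppose that
\[
p_1(x+a\tilde P(n))+p_2(x+b\tilde P(n))+p_3(x+a\tilde P(n'))+p_4(x+b\tilde P(n'))
\]
is major. Then each $p_i(x)$ is the sum of a linear and a major polynomial. Moreover $\sum_ip_i(x)$ and $ap_1(x)+bp_2(x)$ are major.
\end{lemma}
\begin{proof}
If $p(x)$ is major, then so are $p(x+a\tilde P(n))$ and $p(x+b\tilde P(n))$. We use downward induction on $j$, and assume that all terms of the $p_i$ of degree above $j$ are major and have been removed. Let $z_i$ be the coefficient of $x^j$ in $p_i$. The leading coefficient of $\tilde P$ is a moderate integer.

If $j\ge2$, the coefficients of $x^{j-1}n^d$ and $x^{j-2}n^{2d}$ are non-zero moderate integer multiples of $az_1+bz_2$ and $a^2z_1+b^2z_2$. Since $ab(b-a)\ne0$, both $z_1x^j$ and $z_2x^j$ are major. The same holds for $z_3,z_4$. For $j=1$ we read off the coefficients of $x$ and $n^d$.
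\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
For a progression $J'\subseteq J$ we have
\[
M^{-1}\big\|\widehat{f_0\ind{J'}}\big\|_{L^\infty}\le M^{-1}\|\hat f_0\|_{L^4}\big\|\widehat{\ind{J'}}\big\|_{L^{4/3}}
\lesssim\big(M^{-1}\|\hat f_0\|_{L^\infty}\big)^{1/2}.
\]
So we may restrict $f_0$ to subprogressions a bounded number of times.

Take $\chi_i=F_i(g\Gamma)$ from Lemma \ref{lem:stash}. By forming a product we may assume that they share the nilmanifold $G/\Gamma$ and the sequence $g$. We induct on the step $\tau$ of $G$. By vertical Fourier expansion \cite[Appendix A]{leng} and the pigeonhole principle, we may assume that $F_i$ has a $G_{(\tau)}$-frequency $\xi_i$ of moderate size.

The density of $A$ is large. Parametrize it as $n_0+l[N']$ and define $\tilde P$ as in Lemma \ref{lem:poly}. By Cauchy--Schwarz in $x$, the average over $x\in J$ and $n,n'\in[N']$ of
\begin{equation}\label{eq:four}
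\chi_1(x+a\tilde P(n))\,\chi_2(x+b\tilde P(n))\,\overline{\chi_1(x+a\tilde P(n'))\,\chi_2(x+b\tilde P(n'))}
\end{equation}
is large.

If $\tau=1$, we may take $\chi_i=e(p_i)$ with real polynomials $p_i$. By Weyl's inequality in several variables the phase in \eqref{eq:four} is major. By Lemma \ref{lem:poly} the non-linear parts of $p_1,p_2$ are major. Split $J$ and $A$ into a moderate number of progressions on which these parts, evaluated at $x+aP(n)$ and $x+bP(n)$, are nearly constant modulo $1$. Choose a good pair of progressions and fix a good $n$. Then a restriction of $f_0$ correlates with a linear phase, as required.

Let $\tau\ge2$. If $\xi_1=\xi_2=0$ we pass to $G/G_{(\tau)}$. Otherwise \eqref{eq:four} is a nilsequence on $G^4/\Gamma^4$, for the filtration $(G_{\lceil i/d\rceil}^4)_i$, with the non-zero frequency $(\xi_1,\xi_2,-\xi_1,-\xi_2)$. Apply (III). For each resulting character $(\eta_1,\dots,\eta_4)$, Lemma \ref{lem:poly} shows that
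\[
(\eta_1+\eta_2+\eta_3+\eta_4)\circ g\qquad\text{and}\qquad(a\eta_1+b\eta_2)\circ g
\]
are major. Let $G'\le G$ be the joint kernel of all these characters of $G$. For $u\in G'$ the elements $u^\Delta=(u,u,u,u)$ and $u^\sharp=(u^a,u^b,1,1)$ lie in the joint kernel in (III).

Take $u_1,\dots,u_\tau\in G'$ and put $y_i=\xi_i([u_1,\dots,u_\tau])$. This expression is a homomorphism in each $u_j$. Apply the conclusion of (III) to $u_1^\sharp,u_2^\Delta,u_3^\Delta,\dots$ and to $u_1^\sharp,u_2^\sharp,u_3^\Delta,\dots$. We get
\[
ay_1+by_2=0,\qquad a^2y_1+b^2y_2=0.
\]
Hence both $\xi_1$ and $\xi_2$ vanish on $G'_{(\tau)}$.

By the factorization lemma of \cite[Appendix A]{leng} we can write $g=\varepsilon g'\gamma$. Here $g'$ takes values in $G'$, the sequence $\varepsilon$ is smooth at scale $M$, and $\gamma$ is rational with $\gamma\Gamma$ periodic, all with moderate bounds. Split $J$ and $A$ into a moderate number of short progressions whose differences are multiples of the period. On a product $J'\times A'$ of two of them, $\gamma\Gamma$ is constant and $\varepsilon$ is nearly constant at the argument of $\chi_i$. So $\chi_i$ can be replaced there, with a negligible uniform error, by
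\[
\chi_i'(y)=F_i(\varepsilon_ig'(y)\gamma_i\Gamma),
\]
with fixed $\varepsilon_i,\gamma_i$ of moderate size. For some $J',A'$ the quantity $\calP_{\ind{A'}}(f_0\ind{J'},\chi_1',\chi_2')$ is large.

The function $u\mapsto F_i(\varepsilon_iu\gamma_i\Gamma)$ on $G'$ is right invariant under the lattice $G'\cap\gamma_i\Gamma\gamma_i^{-1}$ and under the central subgroup $G'_{(\tau)}$. Thus $\chi_i'$ is a nilsequence on a quotient of $G'/G'_{(\tau)}$. Its complexity and Lipschitz norm remain moderate by the estimates on Mal'cev bases in \cite[Appendix B]{leng}. The step is now less than $\tau$, which completes the induction.
\end{proof}

\subsection{The prime weight and the major arcs}
As in \cite{kmtt}, we avoid Siegel zeros by first replacing the prime weight with
\[
\Theta_R(n)=\sum_{q<R}\frac{\mu(q)}{\varphi(q)}c_q(n).
\]
Here $c_q$ is the Ramanujan sum, and $\mu$ and $\varphi$ are the functions of M\"obius and Euler. When $\Theta\equiv1$ we put $\Theta_R\equiv1$.

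\begin{lemma}\label{lem:weight}
For every $B$ there is $B'$ such that, for $k^{B'}\le R\le Q_k$,
\[
|\calP_{(\Theta-\Theta_R)\Phi}(f_0,f_1,f_2)|\lesssim_Bk^{-B}\|f_0\|_2\|f_1\|_\infty\|f_2\|_\infty.
\]
\end{lemma}
\begin{proof}
We use three known estimates. The first is the generalized von Neumann theorem of \cite[Section 4]{ter}: for some $t\ge2$ and all $1$-bounded $\vartheta,f_0,f_1,f_2$,
\begin{equation}\label{eq:gvn}
|\calP_\vartheta(f_0,f_1,f_2)|\lesssim(N^{-1}+\|\vartheta\|_{U^t[N]})^c.
\end{equation}
The other two state that, for $R\le\exp((\log N)^{1/20})$ and every $j$,
\[
\|\Theta-\Theta_R\|_{U^t[N]}\lesssim_jR^{-c}+(\log N)^{-j},\qquad
\EE_{n\in[N]}|\Theta_R(n)|^j\lesssim_j(\log N)^{O_j(1)}.
\]
The moment bound and the comparison of $\Theta_R$ with the Cram\'er model are in \cite[Section 4]{kmtt}. The comparison of that model with $\Theta$ follows from \cite[Theorem 6]{leng}, \cite[Theorem 2.5]{tt} and Siegel's theorem.

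Both bounds pass to $\vartheta=(\Theta-\Theta_R)\Phi$, since $\Phi$ has an absolutely convergent Fourier series. Split $\vartheta$ at height $H$. The upper part has $L^{2^t}$ norm, and hence $L^1$ and $U^t$ norms, $\lesssim_jH^{-j}k^{O_j(1)}$. Apply \eqref{eq:gvn} to the lower part divided by $H$, with a fixed $j\ge2/c$. For $1$-bounded functions this gives
\[
|\calP_\vartheta(f_0,f_1,f_2)|\lesssim Hk^{-cB'}+k^C/H.
\]
This is smaller than any prescribed power of $k$ if $H$ is a big power of $k$ and $B'$ is bigger still. Finally, if $\|f_0\|_2\le1$, split $f_0$ at height $H'$. The upper part contributes at most $\EE|\vartheta|/H'\lesssim k^C/H'$, and we take $H'=k^{B+C}$.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $Q=Q_k$, and define $\nu'$ like $\nu$, with $\Theta_Q$ in place of $\Theta$. Then $\kappa=\nu'-\phi_Mw^{<Q}$ satisfies $\|\hat\kappa\|_{L^\infty}\lesssim Q^{-c_1}$ for some $c_1>0$.
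\end{lemma}
\begin{proof}
The weight $\Theta_Q$ is a combination of indicators of the multiples of numbers below $Q$, with coefficients of total size $O(Q^2)$. By Weyl's inequality, $|\hat\nu'(\xi)|\le Q^{-1}$ unless $\xi=\alpha+\beta$, where $\alpha$ has denominator $q\le Q^C$ and $|\beta|\le Q^C/M$. For such $\xi$, partial summation and the substitution $m=P(t)$ give
\[
\hat\nu'(\xi)=G'(\alpha)\calF\phi(M\beta)+O(Q^{O(1)}/N),
\]
where $G'(\alpha)$ is the mean of the periodic function $\Theta_Q(n)e(\alpha P(n))$.

If $\Theta\equiv1$, then $G'=G$. Otherwise only the terms $q'\mid q$ of $\Theta_Q$ contribute to this mean. For squarefree $q'$,
\[
\frac{\mu(q')}{\varphi(q')}c_{q'}(n)=\prod_{p\mid q'}\Big(\frac p{p-1}\ind{p\nmid n}-1\Big).
\]
Hence $G'(\alpha)=G(\alpha)$ for $q<Q$. By the Chinese remainder theorem and Lemma \ref{lem:local}(1), for both choices of $U_q$, we also have $|G'(\alpha)|\lesssim q^{-1/(2d)}$ for all $q$.

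The Fourier transform of $\phi_Mw^{<Q}$ is $\sum G(\alpha')\widehat{\phi_M}(\xi-\alpha')$, summed over denominators below $Q$. The terms with $|\xi-\alpha'|>Q^C/M$ total $O(Q^{2-C})$. The only other possible term has $\alpha'=\alpha$, and it equals $G(\alpha)\calF\phi(M\beta)+O(Q^C/M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
We first show that, for $1$-bounded $f_i$ supported in $J$ and every $B$,
\begin{equation}\label{eq:bounded}
M^{-1}|\calL[\nu-\phi_Mw^{<Q_k}](f_0,f_1,f_2)|\lesssim_Bk^{-B}.
\end{equation}
By Lemma \ref{lem:weight} we may replace $\nu$ by $\nu'$. Enlarge $J$ so that it contains every $x$ allowed by the supports of $f_1,f_2$. Apply Lemma \ref{lem:proj} on $J$ with $A=Q_k^{c_1/2}$. This gives $f_0=h+r$ with $h\in\calW(A)$, $\|r\|_2\lesssim1$ and $\|\hat r\|_{L^\infty}\lesssim M/A$.

By \eqref{eq:lin} and Lemma \ref{lem:fourier}, $h$ contributes $O(A^{-1})$. By Proposition \ref{prop:single} and \eqref{eq:u2},
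\[
M^{-1}|\calL[\phi_Mw^{<Q_k}](r,f_1,f_2)|\lesssim\sum_{Q\text{ dyadic}}\min\{Q^{-c_0},Q^2/A\}\lesssim A^{-c}.
\]
It remains to bound $\calP_{\Theta_{Q_k}\Phi}(r,f_1,f_2)$. Two more applications of Lemma \ref{lem:weight} replace $\Theta_{Q_k}$ by $\Theta_R$ with $R=k^{B'}$. The weight $\Theta_R\Phi$ is a superposition of indicators of progressions, of total mass $O(R^2)$. Take $\delta=R^{-2}k^{-B}$. Both $A$ and $M$ exceed $\exp((\log k)^C)$ for any fixed $C$ once $k$ is big. So Theorem \ref{thm:inverse} shows that each progression contributes $O(\delta)$. This proves \eqref{eq:bounded}.

Next take $p\in[p_0,2)$ close to $2$, and consider the norms $\|f_0\|_\infty\|f_1\|_p\|f_2\|_p$. By \eqref{eq:improve} and $\Theta\Phi=O(k)$, the form $M^{-1}\calL[\nu]$ has norm $O(k)$. The form $M^{-1}\calL[\phi_Mw^Q]$ has norm $O(Q^{-c_0})$ for $p=2$ and $O(Q^2)$ for $p=1$. Hence its norm is $O(Q^{-c_0/2})$ for our $p$, which is summable over dyadic $Q$. Interpolation with \eqref{eq:bounded} gives the theorem for functions supported in $J$. The general case follows by splitting $x$ into intervals of length $M$ and using Cauchy--Schwarz.
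\end{proof}

\section{Estimates for the singular integrals}\label{sec:4}
\subsection{Arbitrary polynomials}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\sum_k\chi(t/2^k)=1$ be a smooth partition of unity on $\RR\setminus\{0\}$, with $\chi$ even and supported in $\{1/2\le|t|\le2\}$. Let $\varrho$ be smooth, supported in $[1,2]$, with integral $1$. Choose $k_0$ big in terms of $a,b,P$ and put
\[
\varrho^{(k)}(t)=\ind{t>0}|P'(t)|\varrho_{2^k}(|P(t)|),\qquad
z_k=\sum_{j=k_0}^k\int K(t)\chi(P(t)/2^j)\,{\rm d}t.
\]
Then $\int\varrho^{(k)}=1$, and $z_k=O(1)$ by \eqref{eq:cz}. The functions
\[
K_k=K\chi(P/2^k)-z_k\varrho^{(k)}+z_{k-1}\varrho^{(k-1)},\qquad k\ge k_0,
\]
have integral zero. They sum to $K(n)$ for all but boundedly many $n$, and those $n$ are harmless. For $\pm t>0$ we can write
\[
K_k(t)=|P'(t)|\,(\phi^{k,\pm})_{2^k}(P(t)),
\]
where $\phi^{k,\pm}$ is as in Section \ref{sec:3} for the polynomial $P(\pm t)$. The function $\psi_k=(\phi^{k,+}+\phi^{k,-})_{2^k}$ has integral zero.

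Let $\kappa_k(m)=\sum_{P(n)=m}\Theta(n)K_k(n)$. The polynomials $P(n)$ and $P(-n)$ have the same weights $w_q$. So Theorem \ref{thm:minor} gives $\|E_k\|_*\lesssim_Bk^{-B}$ for $E_k=\kappa_k-\psi_kw^{<Q_k}$. For any finite range of $k\ge k_0$,
\begin{equation}\label{eq:split}
\sum_k\kappa_k=\sum_kE_k+\sum_{Q\text{ dyadic}}w^Q\sum_{k:\,Q_k>Q}\psi_k.
\end{equation}
If $k_0$ is big enough, then $Q_k>Q$ implies $2^k\ge(2Q)^{C_*}$. By Theorem \ref{thm:model} we get $\|\sum_k\kappa_k\|_*\lesssim1$.

This is \eqref{eq:main} for $(s_1,s_2)=(2,2)$, $(2,\infty)$ and $(\infty,2)$. Interpolation gives the other exponents. The bound is uniform on bounded sets of the metrizable space of kernels defined by \eqref{eq:cz}, and $H$ is linear in $K$. Hence it is controlled by finitely many of the $C_j$.
\end{proof}

\subsection{The primes}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Now $w_q=\mu(q)c_q/\varphi(q)$, and $c_q(m)=\sum_{l\mid q}\mu(q/l)\,l\ind{l\mid m}$. Therefore
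\[
w^Q(m)=\sum_{l<2Q}y_l\,l\ind{l\mid m},\qquad
\sum_l|y_l|\le\sum_{Q\le q<2Q}\frac{\#\{l:l\mid q\}}{\varphi(q)}\lesssim\log^C(2Q).
\]
Split $x$ modulo $l$ and apply Lemma \ref{lem:bht}(1) with $\lambda=l$. This shows that the term with index $Q$ in \eqref{eq:split} has norm $O(\log^C(2Q))$ for all exponents in the theorem. The same formula gives $\|E_k\|_{\ell^1}\lesssim k^C$. The set of these exponents is open. We may therefore interpolate with the bounds $Q^{-c}$ and $k^{-B}$, which hold for $s_1=s_2=3$. Since $B$ is arbitrary, both series in \eqref{eq:split} converge in operator norm.
\end{proof}

\section{Norm-variational estimates}\label{sec:5}
\begin{proof}[Proof of Theorem \ref{thm:C}]
By Calder\'on's transference principle, Theorem \ref{thm:A} holds on $X$ for kernels of bounded support. Normalize $f$ and $g$ to have norm $1$, and write $\calT_N$ for $\calT_N(f,g)$. Let $\delta\in(0,1]$. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[1+c\delta,\infty)$, with $|\chi^{(j)}|\lesssim_j\delta^{-j}$. Let $\calT_N'$ be the version of $\calT_N$ with the kernel
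\[
K_N(t)=N^{-1}\chi(t/N)\ind{t>0}\qquad\text{or}\qquad K_N(t)=\chi(|t|/N)/t.
\]
If $c$ is small and $N\ge C\delta^{-2}$, the inequalities of H\"older and Brun--Titchmarsh give
\begin{equation}\label{eq:short}
\|\calT_N-\calT_N'\|_{L^s}\le\delta/4,\qquad
\|\calT_N-\calT_{N'}\|_{L^s}\le\delta/4\quad\text{for }N\le N'\le(1+c\delta)N.
\end{equation}
Taking $\delta=1$, we see from Theorem \ref{thm:A} that $\sup_N\|\calT_N\|_{L^s}\lesssim1$.

We count the indices $j$ with $\|\calT_{N_{j+1}}-\calT_{N_j}\|_{L^s}\ge\delta$. At most $C\delta^{-2}$ of them have $N_j<C\delta^{-2}$. The others satisfy $N_{j+1}>(1+c\delta)N_j$ by \eqref{eq:short}. So they can be divided into $O(\delta^{-1})$ classes $\mathcal J$ such that $N_{j'}\ge4N_{j+1}$ for $j<j'$ in the same class.

For each class, all finite sums $\sum_{j\in\mathcal J}\pm(K_{N_{j+1}}-K_{N_j})$ satisfy \eqref{eq:cz} with $C_i\lesssim_i\delta^{-i}$. Since $s\le2$, the inequalities of Minkowski and Khintchine and Theorem \ref{thm:A} give
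\[
\frac\delta2|\mathcal J|^{1/2}\le\Big(\sum_{j\in\mathcal J}\|\calT'_{N_{j+1}}-\calT'_{N_j}\|_{L^s}^2\Big)^{1/2}\lesssim\delta^{-C}.
\]
Thus there are $O(\delta^{-C'})$ differences of norm at least $\delta$. Summing over dyadic $\delta$ proves the theorem for every $r>C'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{as} D. Altman and M. Sawhney, \emph{On polynomial progressions via transference}, arXiv:2506.13010.
\bibitem{au} A. Amenta and G. Uraltsev, \emph{The bilinear Hilbert transform in UMD spaces}, Math. Ann. 378 (2020).
\bibitem{bom} E. Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. 88 (1966).
\bibitem{bou} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. 404 (1990).
\bibitem{dem} C. Demeter, \emph{Pointwise convergence of the ergodic bilinear Hilbert transform}, Illinois J. Math. 51 (2007).
\bibitem{dlmv} F. Di Plinio, K. Li, H. Martikainen and E. Vuorinen, \emph{Banach-valued multilinear singular integrals with modulation invariance}, Int. Math. Res. Not. IMRN (2022).
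\bibitem{dm} D. Dong and X. Meng, \emph{Discrete bilinear Radon transforms along arithmetic functions with many common values}, Bull. Lond. Math. Soc. 50 (2018).
\bibitem{dkst} P. Durcik, V. Kova\v c, K. A. \v Skreb and C. Thiele, \emph{Norm variation of ergodic averages with respect to two commuting transformations}, Ergodic Theory Dynam. Systems 39 (2019).
\bibitem{fk} J. Fornal and B. Krause, \emph{Double recurrence and almost sure convergence: primes and weighted theory}, arXiv:2603.22203.
\bibitem{fkms} A. Fragkos, B. Krause, N. Miheisi and Y.-C. Sun, \emph{A variation norm Carleson theorem along the primes}, arXiv:2607.05560.
\bibitem{gn} J. E. Gilbert and A. R. Nahmod, \emph{Bilinear operators with non-smooth symbol, I}, J. Fourier Anal. Appl. 7 (2001).
\bibitem{hklmy} R. Han, V. Kova\v c, M. T. Lacey, J. Madrid and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. 26 (2020).
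\bibitem{hua} L. K. Hua, \emph{Additive theory of prime numbers}, Amer. Math. Soc., 1965.
\bibitem{hnvw} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.
\bibitem{iw} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. 19 (2006).
\bibitem{kmpww} D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.
\bibitem{kmt} B. Krause, M. Mirek and T. Tao, \emph{Pointwise ergodic theorems for non-conventional bilinear polynomial averages}, Ann. of Math. 195 (2022).
\bibitem{kmtt} B. Krause, H. Mousavi, T. Tao and J. Ter\"av\"ainen, \emph{Pointwise convergence of bilinear polynomial averages over the primes}, arXiv:2409.10510.
\bibitem{kkl} N. Kravitz, B. Kuca and J. Leng, \emph{Corners with polynomial side length}, arXiv:2407.08637.
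\bibitem{lt1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. 146 (1997).
\bibitem{lt2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. 149 (1999).
\bibitem{leng} J. Leng, \emph{Efficient equidistribution of nilsequences}, arXiv:2312.10772.
\bibitem{lss} J. Leng, A. Sah and M. Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17995.
\bibitem{man} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.
\bibitem{mtw} L. Matthiesen, J. Ter\"av\"ainen and M. Wang, \emph{Quantitative asymptotics for polynomial patterns in the primes}, arXiv:2405.12190.
\bibitem{mt} M. Mirek and B. Trojan, \emph{Cotlar's ergodic theorem along the prime numbers}, J. Fourier Anal. Appl. 21 (2015).
\bibitem{mtz} M. Mirek, B. Trojan and P. Zorin-Kranich, \emph{Variational estimates for averages and truncated singular integrals along the prime numbers}, Trans. Amer. Math. Soc. 369 (2017).
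\bibitem{mww} M. Mirek, R. Wan and J. Wright, \emph{Pointwise convergence of polynomial multiple ergodic averages along the primes}, arXiv:2505.15549.
\bibitem{mtt} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. 15 (2002).
\bibitem{pss} S. Peluse, A. Sah and M. Sawhney, \emph{Effective bounds for Roth's theorem with shifted square common difference}, arXiv:2309.08359.
\bibitem{ps} D. Potapov and F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. 207 (2011).
\bibitem{tao} T. Tao, \emph{The Ionescu--Wainger multiplier theorem and the adeles}, Mathematika 67 (2021).
\bibitem{tt} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, J. Eur. Math. Soc. 27 (2025).
\bibitem{ter} J. Ter\"av\"ainen, \emph{Pointwise convergence of ergodic averages with M\"obius weight}, arXiv:2401.03174.
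\end{thebibliography}

\end{document}
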